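\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\runin}[1]{\vspace{0.4cm}\noindent\textbf{\large #1.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\title{Eigenstate thermalization and scars for quantized linear symplectic maps of a spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
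We consider periodically driven chains of qubits whose propagator quantizes a linear symplectic map over $\F_2$, that is, Clifford dynamics. For a nearest-neighbour circuit made of independent dual-unitary Clifford gates, we prove the strong eigenstate thermalization hypothesis. With high probability, every eigenvector of a chain of length $L$ is locally within $O((\log L/L)^{1/4})$ of the infinite-temperature state, and every initial state is locally close to that state at most times. On the infinite chain, the trace is almost surely the only invariant state, and an approximate form of this survives small non-Clifford perturbations. Disorder is essential: every translation-invariant Clifford automaton on a chain has invariant states, and eigenvectors, of arbitrarily small entropy per site. Both results come from the zeros of one family of quadratic forms.
\end{abstract}

\section{Introduction}

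Can a quantum system with local interactions be proved to thermalize from every initial state? A periodically driven spin chain conserves no energy, and its expected equilibrium is the state of infinite temperature \cite{DR14,LDM14}. The \emph{strong eigenstate thermalization hypothesis}, which goes back to Deutsch \cite{Deu91} and Srednicki \cite{Sre94}, predicts that every eigenvector of the propagator becomes locally indistinguishable from this state as the chain grows. It is the many-body counterpart of quantum unique ergodicity, and it has numerical support \cite{KIH14}.

A weak form, which concerns most eigenvectors, holds in great generality, even for integrable systems \cite{BKL10,Mor16}. The strong form has been proved for Wigner matrices \cite{CES21} and for translation-invariant random Hamiltonians whose interactions extend over the whole system \cite{SHRE23}. As far as we know, it had not been established for any interacting chain with finite-range couplings and fixed local dimension. We give such a chain here. We also show that it cannot be chosen translation invariant within its class, which settles the existence of non-tracial invariant states for the automata of \cite{GUWZ10}.

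Our setting and our use of time averages parallel the work of Ferrari-Dominguez \cite{FD26} on linear maps of the torus. There, the exact Egorov theorem allows long time averages and turns questions about eigenvectors into questions about quadratic forms over a finite ring. A shortage of common zeros limits concentration \cite[thm.~1.7]{FD26}, while a totally isotropic subspace produces a scar \cite[thm.~1.6]{FD26}. Both phenomena have analogues on the phase space of a spin chain. No theorem of \cite{FD26} is used in the proofs.

\subsection{Clifford dynamics as quantized linear maps}

Place $\nu$ qubits on each site of $\Z$ or of the ring $\Z/L\Z$. The classical phase space $V$ consists of the finitely supported sequences with values in $\F_2^{2\nu}$, and carries a symplectic form $\sigma$. Each $n\in V$ is quantized by a Pauli operator $W(n)$. The infinite-temperature state is the normalized trace $\tau$, which vanishes on $W(n)$ for $n\ne0$.

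An automorphism $\alpha$ of the algebra of observables is called \emph{Clifford} if it satisfies an exact Egorov theorem,
\begin{equation}\label{eq:egorov}
\alpha(W(n))=\pm W(An)\qquad\text{for all }n\in V.
\end{equation}
The map $A$ is then linear and preserves $\sigma$. The quadratic forms that govern the problem are
\begin{equation*}
Q_t(n)=\sigma(n,A^tn)\in\F_2,\qquad t\in\Z.
\end{equation*}
The observable $W(n)$ commutes with its evolution at time $t$ if $Q_t(n)=0$, and anticommutes with it otherwise.

\subsection{The disordered case}

Take $\nu=1$ and choose, for each site $x$, a two-qubit Clifford gate $G_x$ acting on the sites $x$ and $x+1$. The gates do not change with time. On a ring of even length, the propagator is
\begin{equation*}
U=\prod_{x\text{ even}}G_x\ \prod_{x\text{ odd}}G_x,\qquad \alpha(O)=U^*OU.
\end{equation*}
The same formula defines $\alpha$ on the local observables of the infinite chain. Each gate quantizes a matrix $g_x\in\Sp_4(\F_2)$, which we write in $2\times2$ blocks. Let
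\begin{equation*}
\CG=\left\{\begin{pmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix}\in\Sp_4(\F_2)\ \Big|\ g_{12}\text{ and }g_{21}\text{ are invertible}\right\}.
\end{equation*}
These matrices correspond to the Clifford gates that are dual-unitary in the sense of \cite{BKP19}. Our hypothesis is the following, for some $\kappa>0$:
\begin{equation}\tag{H}\label{H}
\text{the $g_x$ are independent, lie in $\CG$, and }\ \mathbb{P}(g_x=g)\ge\kappa\ \text{ for all $x$ and all }g\in\CG.
\end{equation}
The disorder may be arbitrarily weak, since one fixed gate can have probability close to $1$.

\begin{theorem}\label{thm:ring}
Assume \eqref{H}. There is a constant $C$, depending only on $\kappa$, such that for every even $L\ge16$ the following holds with probability at least $1-L^{-2}$. For every arc $I$ of at most $\log_2L$ sites, every density matrix $\rho$ and every $T\ge L$,
\begin{equation}\label{eq:allstates}
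\frac1T\sum_{t=0}^{T-1}\norm{(U^t\rho\,U^{-t})_I-\tau_I}_1^2\le C\,4^{|I|}\sqrt{\frac{\log L}{L}}.
\end{equation}
For all orthonormal eigenvectors $\psi,\psi'$ of $U$ and all $n\neq0$ supported in $I$,
\begin{equation}\label{eq:eth}
\norm{\psi_I-\tau_I}_1\le C\,2^{|I|}\Big(\frac{\log L}{L}\Big)^{1/4},\qquad
|\langle\psi,W(n)\psi'\rangle|\le C\Big(\frac{\log L}{L}\Big)^{1/4}.
\end{equation}
\end{theorem}

The estimates apply to all vectors of each eigenspace, with no choice of basis, and to all positions at once. On the infinite chain they become a statement of unique ergodicity.

\begin{corollary}[Unique ergodicity]\label{cor:infinite}
Assume \eqref{H}. Almost surely, $\tau$ is the only $\alpha$-invariant state of the infinite chain. Moreover, for every local observable $O$ there is a finite random constant $C_O$ such that, for every state $\rho$ and every $T\ge2$,
\begin{equation*}
\frac1T\sum_{t=0}^{T-1}|\rho(\alpha^t(O))-\tau(O)|^2\le C_O\sqrt{\frac{\log T}{T}}.
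\end{equation*}
\end{corollary}

\begin{corollary}[Stability]\label{cor:stable}
Assume \eqref{H}. Almost surely, for every local observable $O$ there is a finite constant $C_O$ with the following property. Let $G'_x$ be arbitrary two-qubit unitaries with $\norm{G'_x-G_x}\le\delta$ for all $x$. Then every invariant state $\omega$ of the circuit built from the $G'_x$ satisfies
\begin{equation*}
|\omega(O)-\tau(O)|\le C_O\,\delta^{1/10}.
\end{equation*}
\end{corollary}

For dual-unitary circuits, the correlations in the state $\tau$ are exactly computable \cite{BKP19}, and so is the relaxation of a special family of initial states \cite{PBCP20}. Such information does not reach all eigenvectors, and dual-unitary circuits with scars were built in \cite{LDPG24}. Random time-periodic Clifford circuits were studied in \cite{CL15,FTGAM22}, where localization is found in one dimension. Some restriction on the gates is indeed necessary, because product gates cut the chain into finite pieces.

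The use of anticommutation to force a unique invariant state appears in the work of Narnhofer, St{\o}rmer and Thirring \cite{NST95}. They consider shifts on algebras in which the commutation signs are prescribed freely. Here the signs must be produced by a local dynamics. We show that the front of a spreading operator meets a new gate at each step, and that the echo from this gate makes $Q_t(n)$ unpredictable from its previous values.

\begin{remark}
We do not prove the hypothesis for generic non-Clifford gates, for which Corollary \ref{cor:stable} gives only an approximate statement, nor for time-independent Hamiltonians. The rate in \eqref{eq:eth} is polynomial, whereas the physics literature predicts an exponential one.
\end{remark}

\subsection{The translation-invariant case}

A \emph{Clifford automaton} is a Clifford automorphism of the infinite chain that commutes with the shift \cite{SVW08}. It defines a propagator $U_L$ on every long ring. Since $\nu$ is arbitrary, the circuits above are Clifford automata whenever the sequence of gates is periodic.

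For $\nu=1$, G\"utschow, Uphoff, Werner and Zimbor\'as \cite{GUWZ10} sorted these automata by the trace of $A$ into periodic, glider and fractal ones, much as matrices are sorted into elliptic, parabolic and hyperbolic ones. They constructed invariant states for the first two classes. For the fractal class they found none besides $\tau$, and to our knowledge the existence of others has remained undecided. Such states always exist, and they can be nearly pure.

\begin{theorem}\label{thm:scars}
Let $\alpha$ be a Clifford automaton on a chain with $\nu$ qubits per site, and let $\varepsilon>0$.
\begin{enumerate}
\item There is a state, invariant under $\alpha$ and under the shift, whose entropy per site is at most $\varepsilon$.
\item There are integers $\ell,b\ge1$ such that, for every large multiple $L$ of $\ell$, the propagator $U_L$ has a normed eigenvector $\psi$ with
\begin{equation*}
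\frac1L\sum_{x\in\Z/L\Z}S(\psi_{[x,x+b)})\le\varepsilon b.
\end{equation*}
\end{enumerate}
\end{theorem}

The entropy of $\tau$ on $b$ sites is $\nu b$. The strong hypothesis therefore fails for every Clifford automaton on a chain, and no periodic sequence of gates satisfies the conclusion of Corollary \ref{cor:infinite}.

The scars of Theorem \ref{thm:scars} come from invariant isotropic subspaces, as do those of Kelmer \cite{Kel10} and of \cite[thm.~1.6]{FD26} on the torus. In \cite{FD26}, the Hasse--Minkowski theorem makes isotropy automatic for indefinite forms in five or more variables. We use the analogous fact over $\F_2(y)$, after grouping $2^k$ sites and $2^k$ time steps. The Frobenius map keeps the number of equations fixed while the number of variables grows with $k$. This use of the Frobenius map is classical for linear cellular automata \cite{MOW84}, and hermitian forms were applied to Clifford automata by Haah \cite{Haa21}.

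\runin{Structure of the paper} Section \ref{sec:quant} recalls the quantization. Section \ref{sec:states} contains two lemmas on states. Theorem \ref{thm:ring} and its corollaries are proved in Section \ref{sec:disorder}. Section \ref{sec:forms} constructs isotropic subspaces over $\F_2(y)$, and Section \ref{sec:automata} deduces Theorem \ref{thm:scars}.

\runin{Notation and conventions} For a state $\rho$ and a finite set of sites $I$, we write $\rho_I$ for the reduced density matrix. A unit vector is identified with the state it defines. The trace norm is $\norm{\cdot}_1$ and the operator norm is $\norm{\cdot}$. The von Neumann entropy $S$ is measured in bits. The entropy per site of a shift-invariant state is $\inf_b S(\rho_{[0,b)})/b$. Congruences between integers are modulo $2$.

\section{Quantization on the chain}\label{sec:quant}

For one qubit, let $W(0,0)$, $W(1,0)$, $W(0,1)$, $W(1,1)$ be the Pauli matrices $I,X,Z,Y$, and let $\sigma((\xi,\eta),(\xi',\eta'))=\xi\eta'+\eta\xi'$. For $n\in V$, the operator $W(n)$ is the tensor product over all qubits, and $\sigma$ is the sum over all qubits. The $W(n)$ are self-adjoint unitaries, they form a basis of the local observables, and
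\begin{equation*}
W(n)W(n')=(-1)^{\sigma(n,n')}W(n')W(n)\in\{\pm1,\pm i\}\,W(n+n').
\end{equation*}
The form $\sigma$ is symmetric, since the characteristic is $2$. By \eqref{eq:egorov}, the operators $\alpha^i(W(n))$ and $\alpha^j(W(n))$ commute if $Q_{|i-j|}(n)=0$ and anticommute otherwise.

For a gate, $g_x$ is defined by $G_x^*W(n)G_x=\pm W(g_xn)$. For $k\in\Z$, let $\Lambda_k$ be the linear map of $V$ that applies $g_x$ to the pair of sites $(x,x+1)$ for every $x\equiv k$. The circuit of Theorem \ref{thm:ring} then has $A=\Lambda_1\Lambda_0$.

\begin{lemma}\label{lem:gates}
The set $\CG$ is stable under inversion and under the exchange of the two sites. For all nonzero $v,v'\in\F_2^2$, the function $g\mapsto\sigma(v',g_{11}v)$ takes both values $0$ and $1$ on $\CG$.
\end{lemma}

\begin{proof}
The inverse of a symplectic matrix is its adjoint for $\sigma$, so its off-diagonal blocks are the adjoints of $g_{21}$ and $g_{12}$. Exchanging the sites exchanges these two blocks. This proves the first claim.

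The swap of the two sites lies in $\CG$ and has $g_{11}=0$. The symplectic map
\begin{equation*}
(\xi_1,\eta_1,\xi_2,\eta_2)\mapsto(\xi_2,\ \eta_2+\xi_1,\ \xi_1,\ \eta_1+\xi_2)
\end{equation*}
lies in $\CG$ and gives the value $1$ for $v=v'=(1,0)$. For other $v,v'$, compose it on both sides with elements of $\Sp_2(\F_2)$ acting on the first site. This group is transitive on nonzero vectors.
\end{proof}

A Clifford automaton has finite range. For $L$ large, its local rule defines an automorphism of the matrix algebra of the ring that commutes with the shift \cite{SW04}. This automorphism has the form $O\mapsto U_L^*OU_L$, which defines $U_L$ up to a phase. It satisfies \eqref{eq:egorov}, with $A$ reduced to the ring.

\section{Two lemmas on states}\label{sec:states}

The first lemma is an uncertainty principle. It is a form of the bound by the Lov\'asz number \cite{Lov79} of an anticommutation graph, found in \cite{HO22,GHG23}. We include the short proof.

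\begin{lemma}\label{lem:uncertainty}
Let $W_0,\dots,W_{T-1}$ be self-adjoint unitaries, any two of which commute or anticommute. Let $\Theta$ be a real symmetric matrix such that $\Theta_{ij}=1$ whenever $W_i$ and $W_j$ commute. Then every state $\rho$ satisfies
\begin{equation*}
\sum_{i}\rho(W_i)^2\le\norm{\Theta}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $Y_i=\rho(W_i)W_i$, $Y=\sum_iY_i$ and $m=\sum_i\rho(W_i)^2$. Then $\rho(Y)=m$ and $\sum_iY_i^2=m$. If $W_i$ and $W_j$ anticommute, the terms $(i,j)$ and $(j,i)$ cancel in any sum with symmetric coefficients. Hence $Y^2=\sum_{i,j}\Theta_{ij}Y_iY_j$.

Write $\norm{\Theta}\mathrm{Id}-\Theta=D^{\mathsf T}D$ with $D$ real. Then
\begin{equation*}
\norm{\Theta}\,m-Y^2=\sum_k\Big(\sum_iD_{ki}Y_i\Big)^2\ge0.
\end{equation*}
It follows that $m^2=\rho(Y)^2\le\rho(Y^2)\le\norm{\Theta}\,m$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Let $\rho$ be a state and $I$ a finite set of sites.
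\begin{enumerate}
\item We have $\norm{\rho_I-\tau_I}_1^2\le\sum_n\rho(W(n))^2$, where $n$ runs over the nonzero vectors supported in $I$.
\item Let $n_1,\dots,n_k$ be linearly independent, pairwise $\sigma$-orthogonal and supported in $I$. If $\rho(W(n_i))=\pm1$ for each $i$, then $\rho_I$ has rank at most $2^{\nu|I|-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $d=2^{\nu|I|}$, we have $\rho_I-\tau_I=d^{-1}\sum_n\rho(W(n))W(n)$. The squared Hilbert--Schmidt norm of this matrix is $d^{-1}\sum_n\rho(W(n))^2$, and the Cauchy--Schwarz inequality gives the first claim. For the second, $\rho_I$ is supported in the range of the projector $\prod_i\frac12\big(1+\rho(W(n_i))W(n_i)\big)$. By linear independence, this projector has trace $2^{-k}d$.
\end{proof}

\section{Disordered circuits}\label{sec:disorder}

We assume \eqref{H} throughout this section, and we work on $\Z$ until the proof of Theorem \ref{thm:ring}.

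\subsection{Fronts}

A \emph{trajectory} is a sequence $(u_k)_{k\in\Z}$ of nonzero vectors of $V$ with $u_{k+1}=\Lambda_ku_k$. Thus $u_{2t}=A^tu_0$. Shifting the index by an even integer gives another trajectory. For two trajectories $u$ and $u'$, the number $\sigma(u'_k,u_k)$ does not depend on $k$.

Let $r_k$ be the rightmost site of the support of $u_k$. The gates are invertible and act on neighbouring sites, so $|r_{k+1}-r_k|\le1$. We call $u$ \emph{outgoing} at time $k$ if $r_k\equiv k$, and \emph{incoming} otherwise.

If $u$ is outgoing at time $k$, then $\Lambda_k$ contains the gate on $(r_k,r_k+1)$. Since $g_{21}$ is invertible, $r_{k+1}=r_k+1$, and $u$ is again outgoing at time $k+1$. If $u$ is incoming at time $k$, the same argument applies to $\Lambda_{k-1}^{-1}$. By induction, for all $j\ge0$,
\begin{equation}\label{eq:fronts}
\begin{aligned}
u\text{ outgoing at time }k&\implies u\text{ outgoing at time }k+j\text{ and }r_{k+j}=r_k+j,\\
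u\text{ incoming at time }k&\implies u\text{ incoming at time }k-j\text{ and }r_{k-j}=r_k+j.
\end{aligned}
\end{equation}

By Lemma \ref{lem:gates}, hypothesis \eqref{H} is preserved by two symmetries. The reflection $x\mapsto1-x$ gives the corresponding notions and statements for the leftmost site. The time reversal $\tilde u_k(x)=u_{-k}(x+1)$ turns ``incoming at time $-k$'' into ``outgoing at time $k$''.

\subsection{The echo from a new gate}

The next lemma is the main step. It identifies the rightmost gate on which $\sigma(n',A^tn)$ depends, and shows that this gate acts only once.

\begin{lemma}\label{lem:echo}
Let $n,n'$ be nonzero vectors supported in the $w$ sites $x_0-w+1,\dots,x_0$, and let $u,u'$ be the trajectories with $u_0=n$ and $u'_0=n'$. Let $s\ge0$ and fix the gates $g_x$ with $x\le x_0+s$, which determines $u_k$ and $u'_k$ for $|k|\le s$. Suppose that $u$ is outgoing at time $s$ and that $u'$ is incoming at time $-s$. Then there is an integer $e$, determined by the fixed gates, such that for every $t\ge3s+w$:
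\begin{enumerate}
\item $t+e>x_0+s$, and $\sigma(n',A^tn)$ is a function of the gates $g_x$ with $x\le t+e$;
\item conditionally on the gates $g_x$ with $x<t+e$, we have $\sigma(n',A^tn)=1$ with probability at least $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_k$ and $r'_k$ be the rightmost sites of $u_k$ and $u'_k$. Put $a=r_s-s$ and $b=r'_{-s}-s$. Then $a$ is even, $b$ is odd, and both lie between $x_0-w+1-2s$ and $x_0$. By \eqref{eq:fronts},
\begin{equation*}
r_k=a+k\quad(k\ge s),\qquad r'_j=b-j\quad(j\le-s).
\end{equation*}
Set $e=(a+b-1)/2$. This is an integer, and $e\ge x_0-w+1-2s$. For $t\ge3s+w$, the site $x=t+e$ therefore satisfies $x>x_0+s$. Put $k=x-a$ and $j=b-x$. Then
\begin{equation*}
k>s,\qquad j<-s,\qquad r_k=r'_j=x,\qquad k\equiv x,\qquad j+2t=k+1.
\end{equation*}

Between the times $s$ and $k$, the front of $u$ reaches $x$ only at time $k$. Hence $u_k$ is determined by the gates of index smaller than $x$. The same holds for $u'_j$, going backwards from time $-s$.

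The number $\sigma(u'_{i-2t},u_i)$ does not depend on $i$. Taking $i=2t$ and $i=k+1$ gives
\begin{equation*}
\sigma(n',A^tn)=\sigma(u'_j,\Lambda_ku_k).
\end{equation*}
The layer $\Lambda_k$ contains the gate $g_x$, and both $u_k$ and $u'_j$ vanish to the right of $x$. Separating the site $x$ from the sites to its left, we obtain
\begin{equation*}
\sigma(n',A^tn)=\gamma+\sigma\big(u'_j(x),\,(g_x)_{11}\,u_k(x)\big).
\end{equation*}
Here $\gamma\in\F_2$ and the nonzero vectors $u'_j(x),u_k(x)\in\F_2^2$ are functions of the gates of index smaller than $x$. This proves the first claim. By Lemma \ref{lem:gates}, some value of $g_x$ in $\CG$ makes the right-hand side equal to $1$. The second claim follows from \eqref{H}.
\end{proof}

The hypothesis of Lemma \ref{lem:echo} could fail for all $s$ if $n$ were a glider, that is, a packet of bounded width that travels forever at unit speed. The same lemma, applied on the other side, excludes this.

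\begin{lemma}\label{lem:noglider}
Let $n\ne0$ be supported in $w$ consecutive sites, let $m\ge1$ and put $s=8w+2m$. With probability at least $1-2(1-\kappa)^m$, the trajectory with $u_0=n$ is outgoing at time $s$ and incoming at time $-s$.
\end{lemma}

\begin{proof}
By time reversal, it suffices to show that $u$ is incoming at time $s$ with probability at most $(1-\kappa)^m$. On this event, \eqref{eq:fronts} gives $r_k=r_0-k$ for $0\le k\le s$.

The left front is then outgoing at time $w$. Otherwise it would have moved $w$ sites to the right by that time, past the site $r_0$, which is impossible.

Let $n'$ be a nonzero vector supported at a single site $z\in\{r_0,r_0+1\}$. Choose $z$ so that the left front of $n'$ is incoming at time $0$, hence also at time $-w$. This choice is deterministic. On our event we have $r_{2t}<r_0\le z$ for $1\le t\le s/2$, and so
\begin{equation*}
\sigma(n',A^tn)=0\qquad\text{for }4w+1\le t\le4w+m.
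\end{equation*}
Apply the mirror image of Lemma \ref{lem:echo}, with $w+1$ sites and with $w$ in place of $s$. It holds for $t\ge4w+1$. Revealing the gates one at a time towards the left, we see that these $m$ equalities hold together with conditional probability at most $(1-\kappa)^m$.
\end{proof}

\subsection{Thermalization}

We now build the matrix required by Lemma \ref{lem:uncertainty}. Its entries are chosen to be martingale differences.

\begin{proposition}\label{pro:main}
Let $n\ne0$ be supported in $w$ consecutive sites, and let $T\ge2$ and $\lambda\ge1$. With probability at least $1-3T^2e^{-\lambda}$, there is a real symmetric matrix $(\Theta_{ij})_{0\le i,j<T}$ such that $\Theta_{ij}=1$ whenever $Q_{|i-j|}(n)=0$, and
\begin{equation*}
\norm{\Theta}\le C_\kappa\big(w+\lambda+\sqrt{T\lambda}\big).
\end{equation*}
\end{proposition}

\begin{proof}
Put $m=\lceil\lambda/\kappa\rceil$, $s=8w+2m$ and $t_0=3s+w$. By Lemma \ref{lem:noglider}, the hypotheses of Lemma \ref{lem:echo} with $n'=n$ hold outside an event of probability at most $2e^{-\lambda}$. We condition on the gates fixed in that lemma, and assume that its hypotheses hold.

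For $t\ge t_0$, let $p_t\ge\kappa$ be the probability that $Q_t(n)=1$ given the gates of index smaller than $t+e$. Define
\begin{equation*}
\beta_t=1\quad(0\le t<t_0),\qquad \beta_t=1-\frac{\mathbf 1_{\{Q_t(n)=1\}}}{p_t}\quad(t\ge t_0),\qquad \Theta_{ij}=\beta_{|i-j|}.
\end{equation*}
The condition on the entries of $\Theta$ is satisfied. By Lemma \ref{lem:echo}, $(\beta_t)_{t\ge t_0}$ is a sequence of martingale differences, and $|\beta_t|\le1/\kappa$.

Let $f(\theta)=\sum_{t_0\le t<T}\beta_t\cos(t\theta)$. For fixed $\theta$, the Azuma inequality \cite{Azu67} gives
\begin{equation*}
\mathbb{P}\big(|f(\theta)|>\kappa^{-1}\sqrt{2T\lambda}\,\big)\le2e^{-\lambda}.
\end{equation*}
Apply this at the $T^2$ points $2\pi j/T^2$. Since $|f'|\le T^2/(2\kappa)$, we get $\sup|f|\le\kappa^{-1}(\sqrt{2T\lambda}+2)$ outside an event of probability at most $2T^2e^{-\lambda}$. The norm of a Toeplitz matrix is at most the supremum of its symbol, so
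\begin{equation*}
\norm{\Theta}\le\sup_\theta\Big|\beta_0+2\sum_{0<t<T}\beta_t\cos(t\theta)\Big|\le2t_0+2\sup|f|.
\end{equation*}
This proves the proposition, as $t_0=25w+6m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
Put $T_0=\lfloor L/8\rfloor$. Let $n\ne0$ be supported in an arc of $w=\lfloor\log_2L\rfloor\le L/4$ sites. The values $Q_t(n)$ for $0\le t<T_0$ involve only gates inside an arc of $w+4T_0<L$ sites. They can therefore be computed on an infinite chain that satisfies \eqref{H}, and Proposition \ref{pro:main} applies to them.

There are at most $L\,4^w\le L^3$ such vectors $n$. Take $\lambda=7\log L$ and use Lemma \ref{lem:uncertainty}. Outside an event of probability at most $3T_0^2L^{-4}\le L^{-2}$, for all these $n$ and all states $\rho$,
\begin{equation}\label{eq:pauli}
\frac1{T}\sum_{t=0}^{T-1}\rho\big(\alpha^t(W(n))\big)^2\le C\sqrt{\frac{\log L}{L}}
\end{equation}
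with $T=T_0$. We may apply this to each of the states $\rho\circ\alpha^{jT_0}$. Hence \eqref{eq:pauli} holds for every $T\ge L$, with $2C$ in place of $C$.

Summing over the vectors $n$ supported in $I$ and using Lemma \ref{lem:reduced} gives \eqref{eq:allstates}. For an eigenvector, the terms of \eqref{eq:allstates} do not depend on $t$, which gives the first bound in \eqref{eq:eth}.

For the second bound, apply \eqref{eq:pauli} to the four vectors $(\psi+\zeta\psi')/\sqrt2$ with $\zeta^4=1$. The expectation of $\alpha^t(W(n))$ in such a vector has the form $c+\operatorname{Re}(\zeta c_t)$, where $c$ is real and $|c_t|=|\langle\psi,W(n)\psi'\rangle|$. The mean of its square over $\zeta$ is $c^2+|c_t|^2/2$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Fix $n\ne0$ and apply Proposition \ref{pro:main} with $\lambda=4\log T$. The exceptional probabilities are summable in $T$. The Borel--Cantelli lemma and Lemma \ref{lem:uncertainty} then give the stated estimate for $O=W(n)$ and $T$ large. The remaining values of $T$ are absorbed in $C_O$.

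There are countably many $n$, and every local observable is a finite combination of the $W(n)$. The estimate therefore holds almost surely for all $O$. For an invariant state $\rho$, letting $T$ tend to infinity gives $\rho(O)=\tau(O)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $\alpha'$ be the perturbed dynamics. For $t\ge1$, the operators $\alpha^t(O)$ and $\alpha'^t(O)$ are obtained by conjugating $O$ with the gates of its light cone. There are at most $C_Ot^2$ of these, so $\norm{\alpha'^t(O)-\alpha^t(O)}\le C_O\,\delta t^2$. If $\omega$ is invariant under $\alpha'$, then $\omega(O)=\frac1T\sum_{t<T}\omega(\alpha'^t(O))$. Corollary \ref{cor:infinite} and the Cauchy--Schwarz inequality give
\begin{equation*}
|\omega(O)-\tau(O)|\le C_O\Big(\Big(\frac{\log T}{T}\Big)^{1/4}+\delta T^2\Big).
\end{equation*}
For small $\delta$, the choice $T=\lceil\delta^{-4/9}\rceil$ bounds this by $C_O\,\delta^{1/9}|\log\delta|^{1/4}$. For $\delta$ bounded away from $0$, the claim is trivial.
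\end{proof}

\section{An interlude on quadratic forms}\label{sec:forms}

The first lemma is a special case of a theorem of Lang \cite{Lan52}.

\begin{lemma}\label{lem:lang}
A system of $r$ quadratic forms in $N>4r$ variables over the field $\F_2(s)$ has a nonzero common zero.
\end{lemma}

\begin{proof}
After clearing denominators, the coefficients are polynomials in $s$ of degree at most some $c$. We look for a solution in polynomials of degree less than $D$. This gives at most $r(2D+c)$ homogeneous quadratic equations in $ND$ unknowns over $\F_2$. For $D$ large we have $ND>2r(2D+c)$. The Chevalley--Warning theorem \cite[chap.~I]{Ser73} then provides a nonzero solution.
\end{proof}

Let $K=\F_2(y)$, with the involution $y\mapsto y^{-1}$. The subfield $K_0=\F_2(y+y^{-1})$ is fixed by the involution, and $(1,y)$ is a basis of $K$ over $K_0$.

\begin{lemma}\label{lem:isotropic}
Let $E$ be a finite-dimensional vector space over $K$ with a nondegenerate hermitian form $h$. Let $B$ be a linear automorphism of $E$ that preserves $h$ and is annihilated by a monic polynomial of degree $d$. Then there is a subspace $F$ with $BF=F$, on which $h$ vanishes identically, such that
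\begin{equation*}
\dim F\ge\tfrac12\dim E-2d.
\end{equation*}
\end{lemma}

\begin{proof}
Take $F$ maximal among the $B$-invariant subspaces on which $h$ vanishes. Both $h$ and $B$ descend to $E_1=F^\perp/F$, which has dimension $\dim E-2\dim F$. We must show that $\dim E_1\le4d$.

Consider on $E_1$ the equations
\begin{equation*}
h(v,B^jv)=0,\qquad 0\le j<d.
\end{equation*}
Over $K_0$, they amount to $2d$ quadratic forms in $2\dim E_1$ variables. If $\dim E_1>4d$, Lemma \ref{lem:lang} gives a solution $v\ne0$. The span of $v,Bv,\dots,B^{d-1}v$ is invariant under $B$. The form $h$ vanishes on it, because $h(B^iv,B^jv)=h(v,B^{j-i}v)$ for $i\le j$. Its preimage in $F^\perp$ contradicts the maximality of $F$.
\end{proof}

\section{Translation-invariant automata}\label{sec:automata}

Let $\alpha$ be a Clifford automaton and let $z$ denote the shift of $V$. Then $V$ is a free module of rank $2\nu$ over $\F_2[z^{\pm1}]$, and $A$ is linear over this ring.

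\subsection{A large invariant isotropic module}

\begin{proposition}\label{pro:module}
Let $\ell$ be a power of $2$, and put $y=z^\ell$ and $R=\F_2[y^{\pm1}]$. There is a direct summand $M$ of the $R$-module $V$ such that
\begin{equation*}
A^\ell M=M,\qquad \sigma(M,M)=0,\qquad \operatorname{rank}_RM\ge\nu(\ell-4).
\end{equation*}
\end{proposition}

\begin{proof}
The module $V$ is free of rank $2\nu\ell$ over $R$. The formula
\begin{equation*}
h(u,v)=\sum_{j\in\Z}\sigma(u,y^jv)\,y^{-j}
\end{equation*}
defines a hermitian form on $V$ with values in $R$, whose constant term is $\sigma$. It extends to a nondegenerate hermitian form on $E=K\otimes_RV$, and this form is preserved by $B=A^\ell$.

By the Cayley--Hamilton theorem, $\sum_{j=0}^{2\nu}\chi_j(z)A^j=0$ for some $\chi_j\in\F_2[z^{\pm1}]$ with $\chi_{2\nu}=1$. This identity holds in a commutative ring of characteristic $2$. Raising it to the power $\ell$ gives
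\begin{equation*}
\sum_{j=0}^{2\nu}\chi_j(y)B^j=0.
\end{equation*}
Thus $B$ is annihilated by a monic polynomial over $K$ of degree $2\nu$, whatever the value of $\ell$.

Lemma \ref{lem:isotropic} provides a $B$-invariant subspace $F$ of dimension at least $\nu\ell-4\nu$ on which $h$ vanishes. Put $M=F\cap V$. It has rank $\dim F$, it satisfies $BM=M$, and $\sigma$ vanishes on it. The quotient $V/M$ is finitely generated and torsion-free over the principal ideal domain $R$. Hence $M$ is a direct summand.
\end{proof}

\subsection{Construction of the scars}

We quantize $M$ into a subspace that is periodic in space and time, and then average over one period.

\begin{proof}[Proof of Theorem \ref{thm:scars}]
Choose a power of two $\ell\ge8\nu/\varepsilon$. Let $m_1,\dots,m_r$ be a basis over $R$ of the module $M$ of Proposition \ref{pro:module}, so that $\nu(\ell-4)\le r\le\nu\ell$.

Let $L=\ell N$ be large and write $U=U_L$. The phase space of the ring is $V/(y^N-1)V$, and its symplectic form is induced by $\sum_j\sigma(u,y^{Nj}v)$. This form vanishes on the image $M_L$ of $M$. Since $M$ is a direct summand, the vectors $y^jm_i$, with $1\le i\le r$ and $j\in\Z/N\Z$, form a basis of $M_L$ over $\F_2$. Define
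\begin{equation*}
\CK=\{\psi\ |\ W(ym)\psi=W(m)\psi\ \text{ for all }m\in M_L\}.
\end{equation*}

We first check that $\CK\ne0$. The operators $W(y^jm_i)$ commute and are independent, so they have a common fixed vector $\psi\neq0$. For $m\in M_L$, the operator $W(m)$ is a product of some of them, times a sign. Translating this identity by $\ell$ sites shows that $W(ym)$ is such a product with the same sign. Hence $\psi\in\CK$.

The space $\CK$ is invariant under the translation by $\ell$ sites. It is also invariant under $U^\ell$. Indeed, $U^{-\ell}W(m)U^\ell=\eta(m)W(A^\ell m)$ for a sign $\eta(m)$, and $\eta(ym)=\eta(m)$ by translation invariance. As $A^\ell m\in M_L$, for $\psi\in\CK$ we get
\begin{equation*}
W(ym)U^\ell\psi=\eta(m)U^\ell W(yA^\ell m)\psi=\eta(m)U^\ell W(A^\ell m)\psi=W(m)U^\ell\psi.
\end{equation*}

Let $\rho^0$ be the normalized projector onto $\CK$. For $0\le t,x<\ell$, let $\rho^{t,x}$ be the translate of $U^t\rho^0U^{-t}$ by $x$ sites. The average $\rho$ of these $\ell^2$ states is invariant under $U$ and under the shift.

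We now bound the entropy of $\rho$ on an arc $I$ of $b\le L/2$ sites. In the state $\rho^0$, each product $W(y^jm_i)W(y^{j+1}m_i)$ has expectation $1$. Hence, in the state $\rho^{t,x}$, the operator $W(n_{ij})$ has expectation $\pm1$, where
\begin{equation*}
n_{ij}=z^xA^{-t}(1+y)\,y^jm_i.
\end{equation*}
There is a constant $c$, independent of $L$ and $b$, such that $n_{ij}$ is supported within distance $c$ of the site $\ell j$. We can therefore choose consecutive values of $j$, at least $(b-2c)/\ell-1$ and fewer than $N$ in number, for which all the $n_{ij}$ are supported in $I$. These vectors are pairwise $\sigma$-orthogonal. They are linearly independent, because fewer than $N$ consecutive values of $j$ are used. By Lemma \ref{lem:reduced},
\begin{equation*}
\log_2\operatorname{rank}\rho^{t,x}_I\le\nu b-r\Big(\frac{b-2c}{\ell}-1\Big)\le\frac{4\nu b}{\ell}+\nu(2c+\ell).
\end{equation*}
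The rank of $\rho_I$ is at most the sum of these $\ell^2$ ranks. Since $4\nu/\ell\le\varepsilon/2$, we can fix $b$, independently of $L$, so that
\begin{equation}\label{eq:entropy}
S(\rho_I)\le\frac{\varepsilon b}{2}+\nu(2c+\ell)+2\log_2\ell\le\varepsilon b
\end{equation}
for every arc $I$ of $b$ sites.

Since $\rho$ commutes with $U$, it is a convex combination of states $\psi$ given by eigenvectors of $U$. The function $\psi\mapsto\frac1L\sum_xS(\psi_{[x,x+b)})$ is concave on states. By \eqref{eq:entropy}, it is at most $\varepsilon b$ on one of these eigenvectors. This proves the second claim.

Finally, let $\omega$ be a weak-star limit point of the states $\rho$ as $L\to\infty$. On a fixed local observable, the dynamics of the ring agrees with $\alpha$ once $L$ is large. Hence $\omega$ is invariant under $\alpha$ and under the shift. Inequality \eqref{eq:entropy} passes to the limit, so the entropy per site of $\omega$ is at most $\varepsilon$. This proves the first claim.
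\end{proof}

\begin{thebibliography}{FTGAM22}\small

\bibitem[Azu67]{Azu67} K.~Azuma. Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} (1967).

\bibitem[BKL10]{BKL10} G.~Biroli, C.~Kollath and A.~M.~L\"auchli. Effect of rare fluctuations on the thermalization of isolated quantum systems. \emph{Phys. Rev. Lett.} (2010).

\bibitem[BKP19]{BKP19} B.~Bertini, P.~Kos and T.~Prosen. Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions. \emph{Phys. Rev. Lett.} (2019).

\bibitem[CES21]{CES21} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder. Eigenstate thermalization hypothesis for Wigner matrices. \emph{Comm. Math. Phys.} (2021).

\bibitem[CL15]{CL15} A.~Chandran and C.~R.~Laumann. Semiclassical limit for the many-body localization transition. \emph{Phys. Rev. B} (2015).

\bibitem[Deu91]{Deu91} J.~M.~Deutsch. Quantum statistical mechanics in a closed system. \emph{Phys. Rev. A} (1991).

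\bibitem[DR14]{DR14} L.~D'Alessio and M.~Rigol. Long-time behavior of isolated periodically driven interacting lattice systems. \emph{Phys. Rev. X} (2014).

\bibitem[FD26]{FD26} V.~Ferrari-Dominguez. Semiclassical measures for quantized elliptic and parabolic symplectic linear maps of the multidimensional torus. arXiv:2610.26382 (2026).

\bibitem[FTGAM22]{FTGAM22} T.~Farshi, D.~Toniolo, C.~E.~Gonz\'alez-Guill\'en, \'A.~M.~Alhambra and L.~Masanes. Mixing and localization in random time-periodic quantum circuits of Clifford unitaries. \emph{J. Math. Phys.} (2022).

\bibitem[GHG23]{GHG23} C.~de Gois, K.~Hansenne and O.~G\"uhne. Uncertainty relations from graph theory. \emph{Phys. Rev. A} (2023).

\bibitem[GUWZ10]{GUWZ10} J.~G\"utschow, S.~Uphoff, R.~F.~Werner and Z.~Zimbor\'as. Time asymptotics and entanglement generation of Clifford quantum cellular automata. \emph{J. Math. Phys.} (2010).

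\bibitem[Haa21]{Haa21} J.~Haah. Clifford quantum cellular automata: trivial group in 2D and Witt group in 3D. \emph{J. Math. Phys.} (2021).

\bibitem[HO22]{HO22} M.~B.~Hastings and R.~O'Donnell. Optimizing strongly interacting fermionic Hamiltonians. \emph{Proceedings of STOC} (2022).

\bibitem[Kel10]{Kel10} D.~Kelmer. Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus. \emph{Ann. of Math.} (2010).

\bibitem[KIH14]{KIH14} H.~Kim, T.~N.~Ikeda and D.~A.~Huse. Testing whether all eigenstates obey the eigenstate thermalization hypothesis. \emph{Phys. Rev. E} (2014).

\bibitem[Lan52]{Lan52} S.~Lang. On quasi algebraic closure. \emph{Ann. of Math.} (1952).

\bibitem[LDM14]{LDM14} A.~Lazarides, A.~Das and R.~Moessner. Equilibrium states of generic quantum systems subject to periodic driving. \emph{Phys. Rev. E} (2014).

\bibitem[LDPG24]{LDPG24} L.~Logari\'c, S.~Dooley, S.~Pappalardi and J.~Goold. Quantum many-body scars in dual-unitary circuits. \emph{Phys. Rev. Lett.} (2024).

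\bibitem[Lov79]{Lov79} L.~Lov\'asz. On the Shannon capacity of a graph. \emph{IEEE Trans. Inform. Theory} (1979).

\bibitem[Mor16]{Mor16} T.~Mori. Weak eigenstate thermalization with large deviation bound. arXiv:1609.09776 (2016).

\bibitem[MOW84]{MOW84} O.~Martin, A.~M.~Odlyzko and S.~Wolfram. Algebraic properties of cellular automata. \emph{Comm. Math. Phys.} (1984).

\bibitem[NST95]{NST95} H.~Narnhofer, E.~St{\o}rmer and W.~Thirring. $C^*$-dynamical systems for which the tensor product formula for entropy fails. \emph{Ergodic Theory Dynam. Systems} (1995).

\bibitem[PBCP20]{PBCP20} L.~Piroli, B.~Bertini, J.~I.~Cirac and T.~Prosen. Exact dynamics in dual-unitary quantum circuits. \emph{Phys. Rev. B} (2020).

\bibitem[Ser73]{Ser73} J.-P.~Serre. \emph{A Course in Arithmetic}. Springer (1973).

\bibitem[SHRE23]{SHRE23} S.~Sugimoto, J.~Henheik, V.~Riabov and L.~Erd\H{o}s. Eigenstate thermalisation hypothesis for translation invariant spin systems. \emph{J. Stat. Phys.} (2023).

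\bibitem[Sre94]{Sre94} M.~Srednicki. Chaos and quantum thermalization. \emph{Phys. Rev. E} (1994).

\bibitem[SVW08]{SVW08} D.-M.~Schlingemann, H.~Vogts and R.~F.~Werner. On the structure of Clifford quantum cellular automata. \emph{J. Math. Phys.} (2008).

\bibitem[SW04]{SW04} B.~Schumacher and R.~F.~Werner. Reversible quantum cellular automata. arXiv:quant-ph/0405174 (2004).

\end{thebibliography}

\end{document}
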